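\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Vl}{V_{\rm LV}}

\title{\bf Coupled K\"ahler Moduli Sharpen the Peak\\ at Small Cosmological Constant Exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strongly a class of Type IIB K\"ahler uplift models prefers a small positive cosmological constant. The models have $n$ small cycles and $n+1$ non-perturbative terms. The superpotential coefficients and the string coupling are uniformly distributed. Up to logarithms, a de Sitter vacuum with $\Lambda\le\epsilon$ occurs with probability $\epsilon^\delta$, corresponding to $P(\Lambda)\sim\Lambda^{-1+\delta}$, and $\delta$ is read off from the linear relation among the exponents in the superpotential. We prove the lower bound for the full supergravity potential and the matching upper bound for its large volume form. A chain of cycles with bounded charges has $\delta=2^{-n}/3$ for real coefficients, and twice this for complex ones. The sharpest peak previously found in K\"ahler uplifting has $\delta=1/2N$ for gauge rank $N$ and requires an exponentially small $W_0$, which we do not need. We also show, for a general volume function, that the peak disappears when the gravitino mass is bounded below and the volume is bounded above.
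\end{abstract}

\tableofcontents

\section{Introduction}

The observed vacuum energy is about $10^{-122}$ in Planck units. Flux quantization can make such a value available in string theory \cite{BP}, but availability does not make it likely. Sumitomo and Tye \cite{ST} proposed that moduli stabilization itself supplies a preference. If $\Lambda$ comes out as a product of random parameters, its distribution $P(\Lambda)$ diverges at zero. They showed this in the single modulus K\"ahler uplift model \cite{BB,RW}. They also raised two questions: whether more coupled moduli strengthen the peak, and whether they can loosen the tie between a small $\Lambda$ and small masses.

To compare peaks, let $\cP(\epsilon)$ be the probability that the potential has a minimum with $0<\Lambda\le\epsilon$. A law $\cP\sim\epsilon^\delta$ is the cumulative form of $P(\Lambda)\sim\Lambda^{-1+\delta}$, and a smaller $\delta>0$ means a sharper peak. Conditioning on the existence of a de Sitter ($dS$) vacuum only changes the normalization. The logarithmic peak of \cite{ST} has $\delta=1$. It becomes $\delta=5/9$ when the exponent in the superpotential is random as well. In \cite{ST2} the peak was strengthened through a peaked distribution of the flux superpotential $W_0$.

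The sharpest law we know of in K\"ahler uplifting is that of the racetrack model of Sumitomo, Tye and Wong \cite{STW}. For gauge groups $SU(N)$ and $SU(N-1)$ it has $\delta=1/2N$, and applications use $N\sim200$ \cite{QT}. Those vacua have $|W_0|\sim\Lambda^{1/2}$ up to logarithms (see eqs.~(2.10) and (2.13) of \cite{STW}), and the law is derived by placing $W_0$ in the required range. A uniform prior gives that range a probability of at most about $\Lambda^{1/2}$ for real $W_0$. For the complex $W_0$ of flux statistics \cite{DD} the probability is at most about $\Lambda$.

Here we obtain a much sharper peak while counting the probability of every parameter. Consider $n$ small cycles in the large volume scenario \cite{LVS}, with
\begin{equation}\label{W}
W=W_0+\sum_{\alpha=0}^{n}A_\alpha e^{-q_\alpha\cdot T},\qquad T=(T_1,\dots,T_n).
\end{equation}
The $n+1$ charge vectors obey one linear relation, which we normalize by
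\begin{equation}\label{nu}
\sum_\alpha\nu_\alpha q_\alpha=0,\qquad \sum_\alpha\nu_\alpha=1 .
\end{equation}
A $dS$ minimum turns out to require all $n+1$ terms to be comparable. Their common size is then fixed by \eqref{nu}, and in the dominant vacua
\begin{equation}\label{idea}
\Lambda\sim\frac{X^3}{|W_0|},\qquad X=\prod_\alpha|A_\alpha|^{\nu_\alpha},
\end{equation}
up to logarithms. This is a product of random variables, as envisaged in \cite{ST}, but the powers $\nu_\alpha$ can be exponentially large in $n$ even when all charges are small. Under two explicit conditions on the model we prove
\begin{equation}\label{main}
\delta=\frac{d}{3\max_\alpha\nu_\alpha},
\end{equation}
where $d=1$ for real and $d=2$ for complex coefficients. The lower bound on $\cP$ holds for the full potential. The matching upper bound holds for the large volume potential whenever $\delta\le1/4$. A nearest neighbour chain has $\max\nu_\alpha=2^n$, so the first question of \cite{ST} has a positive answer, with an exponential rate. On the second question we prove a limitation: there is no peak among vacua in which $m_{3/2}^2/\cV$ is bounded below.

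Several ingredients come from earlier work. A uniform string coupling is known to spread the anti-de Sitter large volume vacua almost evenly on a logarithmic scale \cite{Broeckel}. For anti-brane uplifts, the statistics were studied in \cite{Cicoli}, with a nearly scale invariant warp factor as an input. Our models have no such sector. One small cycle with one non-perturbative term gives no $dS$ extremum \cite{AbdusSalam}. Rummel and Sumitomo \cite{RS} found $dS$ minima with a term that couples two small cycles, using a D-term constraint, whereas we use F-terms alone. Producing exponentially large numbers from a chain of small charges is the clockwork idea of axion physics \cite{CKY,CI,KR}.

Section~\ref{sec:prob} collects two facts about distributions. In Section~\ref{sec:model} we set up the model and construct its $dS$ vacua. Section~\ref{sec:dist} gives the distribution of $\Lambda$, with examples, and Section~\ref{sec:disc} contains remarks on the scope of the results. The upper bound is proved in Appendix~\ref{app}. We set $M_P=1$. The letters $c,C$ denote positive constants that depend only on the model, and $f\asymp g$ means $cg\le f\le Cg$.

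\section{Distributions for products and for critical values}\label{sec:prob}

\subsection{Products of powers}

\begin{lemma}\label{lem:prod}
Let $A_0,\dots,A_n$ be independent and uniform on the unit ball of $\mathbb R^d$. Let $\nu_0=\max\nu_\alpha>0$ and $\delta=d/3\nu_0$. Then $X=\prod|A_\alpha|^{\nu_\alpha}$ satisfies
\[
{\rm Prob}(X^3\le x)\le Cx^\delta\,[\ln(2+1/x)]^n\qquad(x>0).
\]
\end{lemma}

\begin{proof}
We may take $x<1$. Since $|A_\alpha|\le1$, we have $X\ge(\prod_{\nu_\alpha>0}|A_\alpha|)^{\nu_0}$. So $X^3\le x$ implies $\prod_{\nu_\alpha>0}|A_\alpha|^d\le x^\delta$. Each $|A_\alpha|^d$ is uniform on $[0,1]$. A product of $m$ such variables is below $p$ with probability $p\sum_{j<m}(\ln 1/p)^j/j!$, and here $m\le n+1$.
\end{proof}

\subsection{Critical values}

We also need to bound the chance of an accidental cancellation in $\Lambda$. The idea is Wegner's \cite{Wegner}: a quantity that moves monotonically with a random parameter is rarely small. To control the number of branches of vacua we use o-minimality, whose role in effective theories is discussed in \cite{Grimm1,Grimm2}.

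Call a set or function \emph{definable} if it is definable in $\mathbb R_{\rm an,exp}$. This structure contains the semialgebraic sets, the exponential, and analytic functions restricted to compact boxes, and it is o-minimal \cite{vdDM}. We use two standard consequences \cite[Chs.~6 and 7]{vdD}. First, a definable family of non-empty sets has a definable choice function. Second, the domain of a definable function splits into finitely many cells on which the function is $C^1$.

\begin{lemma}\label{lem:crit}
Let $V(\phi,\xi;p)$ be definable, and $C^1$ in $(\phi,\xi)$ on an open definable domain. There is a constant $C$ such that for all $p$ and all $\epsilon,\mu>0$ the set
\[
\{\xi\in\mathbb R:\ \text{some $\phi$ has }\ \partial_\phi V=0,\ \ |V|\le\epsilon,\ \ \partial_\xi V\ge\mu\}
\]
has length at most $C\epsilon/\mu$.
\end{lemma}

\begin{proof}
Choose $\phi$ definably as a function of $(p,\epsilon,\mu,\xi)$, and split its domain into $J$ cells on which it is $C^1$, with $\xi$ as the last coordinate. For fixed $(p,\epsilon,\mu)$ the set is then a union of at most $J$ points and intervals. On each interval $\frac{d}{d\xi}V(\phi(\xi),\xi)=\partial_\xi V\ge\mu$ and $|V|\le\epsilon$. So its length is at most $2\epsilon/\mu$.
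\end{proof}

All charges below are rational multiples of $2\pi$. The potentials are therefore periodic in the axions, and they are definable once the axions are restricted to a bounded box containing a period cell.

\section{K\"ahler uplifting with coupled small cycles}\label{sec:model}

\subsection{The potential}

As in \cite{ST}, the dilaton and complex structure moduli are taken to be fixed at a higher scale. With the leading $\alpha'$ correction \cite{BBHL},
\begin{equation}
K=-2\ln\cV_\xi,\qquad \cV_\xi=\cV+\frac\xi2,
\end{equation}
where $\cV$ is homogeneous of degree $3/2$ in $\tau_I=\re T_I$. Let $\cV^{IJ}$ be the inverse of its Hessian. Euler's identity gives $\cV^{IJ}\partial_J\cV=2\tau_I$, and hence
\[
K^{I\bar J}=-2\cV_\xi\cV^{IJ}+\frac{16\cV_\xi\,\tau_I\tau_J}{4\cV-\xi},\quad
K^{I\bar J}K_{\bar J}=-\frac{8\cV_\xi\,\tau_I}{4\cV-\xi},\quad
K^{I\bar J}K_IK_{\bar J}=3+\frac{3\xi}{4\cV-\xi}.
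\]
With $W_I=\partial_IW$ and $D=\sum_I\tau_IW_I$, the full F-term potential is therefore
\begin{equation}\label{exact}
\cV_\xi\,V=-2\cV^{IJ}W_I\bar W_J+\frac{4|W-2D|^2}{4\cV-\xi}-\frac{|W|^2}{\cV_\xi}.
\end{equation}

Except in Section~\ref{sec:mass}, we take the superpotential \eqref{W} and the Swiss-cheese volume
\begin{equation}
\cV=\tau_b^{3/2}-H(\tau),\qquad H(\tau)=\sum_{i=1}^n\lambda_i\tau_i^{3/2},\qquad\lambda_i>0 .
\end{equation}
We trade $\tau_b$ for $u=\ln\cV$ and define
\begin{equation}\label{y}
y_\alpha=-\frac{4A_\alpha}{3W_0}\,e^{u-q_\alpha\cdot T},\qquad \lambda_iY_i=\sum_\alpha q_{\alpha i}\,y_\alpha .
\end{equation}
Expanding \eqref{exact} in $1/\cV$ at fixed $y_\alpha$ gives the usual large volume potential \cite{LVS}, with all cross terms kept:
\begin{equation}\label{LV}
\begin{split}
\Vl=\frac{3|W_0|^2}{2\cV^3}\,G,\qquad
G&=\sum_i\lambda_i\left(\sqrt{\tau_i}\,|Y_i|^2-2\tau_i\,\re Y_i\right)+\frac\xi2\\
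&=\sum_i\lambda_i\sqrt{\tau_i}\,\big|Y_i-\sqrt{\tau_i}\big|^2+\frac\xi2-H(\tau).
\end{split}
\end{equation}
A \emph{$dS$ minimum} is a local minimum in $(u,T)$ with $\Lambda>0$ and all $\tau_i\ge1$. As usual in this scenario, the axion of the big cycle is flat. We return to it in Section~\ref{sec:disc}.

\subsection{Priors and charges}

The coefficients $W_0$ and $A_\alpha$ are uniform on $[-1,1]$ (the case $d=1$) or on the complex unit disc ($d=2$). The string coupling is uniform on $(0,1]$, as suggested by \cite{DD}, and $\xi=\xi_0g_s^{-3/2}$ with fixed $\xi_0>0$. So $\xi\ge\xi_0$ has the bounded density $\frac23\xi_0^{2/3}\xi^{-5/3}$. All these variables are independent.

The charges $q_\alpha\in2\pi\mathbb Q^n$ have non-negative components. Our first condition says that any $n$ of the terms can be balanced against each other with all small cycles growing, but that this cannot be done for all $n+1$ terms with coefficients of order one.

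\medskip\noindent
{\bf (H1)} For each $\beta$, the vectors $q_\alpha$ with $\alpha\ne\beta$ are linearly independent. The solution $v^\beta$ of $q_\alpha\cdot v^\beta=1$ ($\alpha\ne\beta$) has positive components, and $q_\beta\cdot v^\beta\neq1$.
\medskip

Taking the scalar product of the linear relation among the $q_\alpha$ with $v^\beta$ shows that it can be normalized as in \eqref{nu}, with all $\nu_\alpha\ne0$, and that
\begin{equation}\label{qv}
q_\alpha\cdot v^\beta=1-\frac{\delta_{\alpha\beta}}{\nu_\beta}.
\end{equation}
We label the terms so that $\nu_0=\max\nu_\alpha$, and put
\begin{equation}
k_i=\lambda_i\sqrt{v^0_i},\qquad z_\alpha=k\cdot v^\alpha>0 .
\end{equation}
The second condition will guarantee $dS$ vacua with real coefficients.

\medskip\noindent
{\bf (H2)} There are $\alpha,\beta$ with $\nu_\alpha,\nu_\beta>0$ and $z_\alpha<z_\beta$ such that $[z_\alpha,z_\beta]$ contains no $z_\gamma$ with $\nu_\gamma<0$.
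\medskip

This condition can hold only for $n\ge2$.

\subsection{$\Lambda$ for the stable solution}

When the $\tau_i$ are large, the squares in \eqref{LV} confine the fields to a valley along which $V\propto\cV^{-3}(\xi/2-H)$. We shall find a point where $H$ has a local maximum along this valley. For a window of $\xi$, a $dS$ minimum lies next to that point.

After rescaling, the valley is described by $\sum_\alpha q_\alpha y_\alpha=k$. The solutions of this equation form a line, which we parametrize by $z=\sum y_\alpha$. Taking the scalar product with $v^\alpha$ and using \eqref{qv}, we get
\begin{equation}\label{line}
y_\alpha=\nu_\alpha(z-z_\alpha).
\end{equation}
Setting $z=0$ gives $\sum\nu_\alpha z_\alpha=0$ and $k=-\sum\nu_\alpha z_\alpha q_\alpha$. Define
\begin{equation}
Q(z)=\sum_\alpha\frac{\nu_\alpha}{z-z_\alpha},\qquad
F(z)=\sum_\alpha\frac{\nu_\alpha z_\alpha}{z-z_\alpha}=zQ(z)-1 .
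\end{equation}
By (H2), $F$ has two consecutive poles with positive residues. Between them it runs from $+\infty$ to $-\infty$, so it changes sign from positive to negative at some $z_*>0$. There $Q(z_*)=1/z_*>0$. Let $\hat y_\alpha=\nu_\alpha(z_*-z_\alpha)$, which is real and non-zero.

Given the coefficients, define $L$ by $|A_0|=e^{-L/\nu_0}$, and let $\psi_\alpha$ be the phase of $-A_\alpha/(W_0\hat y_\alpha)$. Define a real base point $(u_*,\tau_*)$ by the $n+1$ linear equations
\begin{equation}\label{base}
u_*-q_\alpha\cdot\tau_*=\ln\left|\frac{3\sqrt L\,\hat y_\alpha W_0}{4A_\alpha}\right| .
\end{equation}
They have a unique solution by (H1).

\begin{proposition}\label{prop}
Assume {\rm(H1)} and {\rm(H2)}. There are constants $\gamma_1\in\mathbb R$ and $\gamma_0,\psi_0,L_0>0$ with the following property. Suppose that $|W_0|,|A_1|,\dots,|A_n|\in[\frac12,1]$, $L\ge L_0$, $|\psi_\alpha|\le\psi_0$, and
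\begin{equation}\label{window}
|\gamma-\gamma_1|\le\gamma_0,\qquad\text{where}\quad\gamma=\frac{\xi/2-H(\tau_*)}{\sqrt L}.
\end{equation}
Then both $V$ and $\Vl$ have a $dS$ minimum with positive definite Hessian in $(u,T)$, at which
\begin{equation}\label{scales}
\tau=Lv^0+O(1),\qquad \cV\asymp\sqrt L\,e^{L},\qquad\Lambda\asymp e^{-3L}/L .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Coordinates.} Summing \eqref{base} with weights $\nu_\alpha$ gives $u_*=L+\frac12\ln L+O(1)$. The equations with $\alpha\ge1$ then give $\tau_*=Lv^0+O(1)$. Put $s=u-u_*$, $x=T-\tau_*\in\mathbb C^n$ and $\eta_i=Y_i-\sqrt{\tau_i}$. By \eqref{y},
\begin{equation}\label{ift}
\sum_\alpha q_{\alpha i}\,\hat y_\alpha\,e^{i\psi_\alpha+s-q_\alpha\cdot x}
=\lambda_i\sqrt{\frac{\tau_{*i}+\re x_i}{L}}+\frac{\lambda_i\eta_i}{\sqrt L}.
\end{equation}
As $L\to\infty$ the right side tends to $k_i$, and for $s=\psi=0$ the limiting equation is solved by $x=0$.

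The $x$-derivative of the left side at this point is $-B$, where $B=\sum\hat y_\alpha q_\alpha q_\alpha^T$. This matrix is invertible. Indeed, $Bw=0$ implies $\hat y_\alpha\,q_\alpha\cdot w=b\nu_\alpha$ for some $b$. Then $0=\sum\nu_\alpha q_\alpha\cdot w=bQ(z_*)$, so $b=0$ and $w=0$.

By the implicit function theorem, $x$ is a smooth function of $s$, $\psi$, $\eta/\sqrt L$, $1/L$ and $\tau_*/L-v^0$ near zero. So for large $L$ and small $\psi$ we may use $(s,\eta)$ as coordinates on a fixed neighbourhood of the origin. There
\[
x=x_\infty(s;\psi)+O(L^{-1/2})
\]
together with two derivatives, where $x_\infty$ solves the limiting equation.

\emph{The limiting potential.} We have $H(\tau)=H(\tau_*)+\frac32\sqrt L\,\re k\cdot x+O(L^{-1/2})$. Hence \eqref{LV} gives, in $C^2$ and uniformly in the parameters,
\begin{equation}\label{limit}
\frac{2e^{3u_*}}{3|W_0|^2\sqrt L}\,\Vl
=e^{-3s}\Big[\sum_ik_i|\eta_i|^2+g(s)\Big]+O(L^{-1/2}),
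\end{equation}
where $g=\gamma-\frac32\Phi$ and $\Phi=\re k\cdot x_\infty$.

The same formula holds for $V$. To see this, note that \eqref{exact} differs from \eqref{LV} through a term $|D|^2$ and through factors that are smooth in $\xi/\cV$ and $(W-W_0)/W_0$. The quantities $\xi/\cV$, $D/W_0$ and $(W-W_0)/W_0$ are all $O(L^Ce^{-L})$. So $G$ changes by $O(L^Ce^{-L})$, and so do its first two derivatives.

\emph{The minimum.} Take $\psi=0$. Then $x_\infty$ is real, and $y_\alpha=\hat y_\alpha e^{s-q_\alpha\cdot x_\infty}$ lies on the line \eqref{line}. Sum the identity $\ln(y_\alpha/\hat y_\alpha)=s-q_\alpha\cdot x_\infty$ with weights $\nu_\alpha$, and again with weights $\nu_\alpha z_\alpha$. This gives
\begin{equation}
s=\sum_\alpha\nu_\alpha\ln\frac{z-z_\alpha}{z_*-z_\alpha},\qquad
\Phi=\sum_\alpha\nu_\alpha z_\alpha\ln\frac{z-z_\alpha}{z_*-z_\alpha}.
\end{equation}
Thus $ds/dz=Q>0$ near $z_*$, and $\Phi'(s)=F/Q$ changes sign from positive to negative at $s=0$. By analyticity $g'(s)=c\,s^m+O(s^{m+1})$ with $m$ odd and $c>0$.

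Fix a small $s_1>0$, so that $g'(s_1)>0$ and $g''(s_1)>3g'(s_1)$. Choose $\gamma=\gamma_1$ so that $g(s_1)=g'(s_1)/3$. At $s_1$ we then have
\[
e^{-3s}g>0,\qquad(e^{-3s}g)'=0,\qquad(e^{-3s}g)''=e^{-3s}(g''-3g')>0 .
\]
The limiting potential therefore has a non-degenerate minimum of positive energy at $(s_1,0)$. The $\eta_i$ are complex, so this includes stability of the $n$ axions. Such a minimum persists under $C^2$-small changes, which covers small $\psi$, small $\gamma-\gamma_1$ and large $L$. Finally, \eqref{limit} gives $\Lambda\asymp\sqrt L\,e^{-3u_*}\asymp e^{-3L}/L$.
\end{proof}

Here $X\asymp e^{-L}$, so \eqref{scales} agrees with \eqref{idea}. Note that $W_0$ is of order one.

\section{The probability distribution of $\Lambda$}\label{sec:dist}

\subsection{The exponent of the peak}

\begin{theorem}\label{thm}
Assume {\rm(H1)} and {\rm(H2)}, and let $\delta=d/3\nu_0$. For all sufficiently small $\epsilon$:

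{\rm(a)} For the full potential $V$, and also for $\Vl$,
\[
\cP(\epsilon)\ge c\,\epsilon^\delta\,(\ln1/\epsilon)^{\delta-2}.
\]

{\rm(b)} For $\Vl$, if $\delta\le1/4$,
\[
\cP(\epsilon)\le C\,\epsilon^\delta\,(\ln1/\epsilon)^{C}.
\]
In this case $\ln\cP(\epsilon)/\ln\epsilon\to\delta$ as $\epsilon\to0$.
\end{theorem}

\begin{proof}[Proof of (a)]
Define $L_\epsilon$ by $Ce^{-3L_\epsilon}/L_\epsilon=\epsilon$, with $C$ from \eqref{scales}. We bound the probability that the hypotheses of Proposition~\ref{prop} hold with $L\in[L_\epsilon,L_\epsilon+1]$.

The conditions on $|W_0|,|A_1|,\dots,|A_n|$ and on the phases have a fixed positive probability. For $d=1$ the phase conditions just prescribe $n+1$ signs. The condition on $|A_0|$ has probability
\[
(1-e^{-d/\nu_0})\,e^{-dL_\epsilon/\nu_0}\asymp(\epsilon L_\epsilon)^\delta .
\]
Given the coefficients, \eqref{window} is an interval of length $4\gamma_0\sqrt L$ at $\xi\asymp L^{3/2}$. Its probability is $\asymp\sqrt L\,L^{-5/2}=L^{-2}$. Multiplying these factors and using $L_\epsilon\asymp\ln1/\epsilon$ gives (a).
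\end{proof}

Part (b) concerns all $dS$ minima, including those not constructed above. It is proved in Appendix~\ref{app}.

\subsection{Two examples}

\paragraph{One coupling term.} Give each of $n\ge2$ small cycles its own condensate $e^{-2\pi T_i/N_i}$, with $N_i\ge2$. Add one term $e^{-2\pi(T_1+\dots+T_n)/M}$ with $M=\sum N_i-1$. The $\nu_\alpha$ are then $N_1,\dots,N_n$ and $-M$.

Let $\vec N=(N_1,\dots,N_n)$ and let $e_i$ be the unit vectors. Omitting the $i$th condensate gives $v=(\vec N-e_i)/2\pi$, and omitting the coupling term gives $v=\vec N/2\pi$. So (H1) holds. The $z_\alpha$ of the $i$th condensate lies below that of the coupling term by $k_i/2\pi$, so (H2) holds unless all the $k_i$ are equal. We obtain $\delta=d/(3\max N_i)$. Ranks as small as $(N_1,N_2,M)=(2,2,3)$ give $\delta=1/6$ for real coefficients.

\paragraph{A chain.} Let $n$ be even, let all $\lambda_i$ be equal, and fix any positive $a\in2\pi\mathbb Q$. Take
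\begin{equation}\label{chain}
W=W_0+A_0e^{-3aT_1}+\sum_{i=1}^{n-1}A_ie^{-a(2T_i+T_{i+1})}+A_ne^{-2aT_n}.
\end{equation}
Direct substitution shows that \eqref{nu} is solved by
\begin{equation}
\nu_0=2^n,\qquad\nu_i=3(-2)^{n-i},
\end{equation}
and $\nu_0$ is the largest of these.

To check (H1), note that $q_1,\dots,q_n$ form a triangular basis and that no $\nu_\alpha$ vanishes. So any $n$ of the charges are independent. We find
\[
av^0_i=\tfrac13\left[1-(-\tfrac12)^{n+1-i}\right]\in\left[\tfrac14,\tfrac12\right].
\]
For $\beta\ge1$ we have $v^\beta=v^0-w^\beta/\nu_\beta$, where $w^\beta$ is the basis dual to $q_1,\dots,q_n$. Its components are $aw^\beta_i=\frac12(-\frac12)^{\beta-i}$ for $i\le\beta$ and zero otherwise. Since $|\nu_\beta|\ge3$, we get $av^\beta_i\ge\frac14-\frac16>0$.

To check (H2), write $k=\sum_{i=1}^n\kappa_iq_i$. This means $k_i=a(2\kappa_i+\kappa_{i-1})$ with $\kappa_0=0$. Because $k_{i+1}\ge k_i/\sqrt2$, induction gives $0<a\kappa_i\le k_i/2$. By \eqref{qv}, $z_i=z_0-\kappa_i/\nu_i$. So every $z_i$ with $\nu_i<0$ lies above $z_0$, while $z_n<z_0$ and $\nu_n=3$. Thus (H2) holds for the interval $[z_n,z_0]$.

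Both parts of Theorem~\ref{thm} now apply for every even $n\ge2$, with
\begin{equation}\label{chaindelta}
\boxed{\ \delta=\frac{d}{3\cdot2^{\,n}}\ }
\end{equation}
independently of $a$. Ten small cycles with real coefficients give $\delta=1/3072$. The racetrack law reaches this value only at $N=1536$, even before the probability of its small $W_0$ is counted. Table~\ref{tab} compares the models.

Exponential decay is the fastest possible for bounded charges. Suppose the $q_\alpha/a$ are integer vectors of length at most $R$. By Cramer's rule, each $\nu_\alpha$ is an $n\times n$ minor divided by a non-zero integer. Hadamard's inequality then gives $\nu_0\le R^n$, so $\delta\ge d/(3R^n)$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|}
\hline
Model & Treatment of $W_0$ & $\delta$\\
\hline\hline
Single modulus \cite{ST} & uniform, real & $1$\\
The same, with random exponent \cite{ST} & uniform, real & $5/9$\\
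Racetrack, ranks $N$ and $N-1$ \cite{STW} & placed at $|W_0|\sim\Lambda^{1/2}$ & $1/2N$\\
\hline
Coupled small cycles \eqref{W} & uniform, real or complex & $d/3\nu_0$\\
Chain \eqref{chain} & uniform, real or complex & $2^{-n}d/3$\\
\hline
\end{tabular}
\caption{\footnotesize The exponent in $P(\Lambda)\sim\Lambda^{-1+\delta}$, ignoring logarithms.}\label{tab}
\end{table}

\subsection{The distribution at fixed gravitino mass}\label{sec:mass}

The vacua of Proposition~\ref{prop} have $m_{3/2}\sim\Lambda^{1/3}$ up to logarithms, and the curvature of the potential along $s$ is of order $\Lambda$. Light fields thus accompany the peak, as they do in \cite{ST,TW}. We now show that a small $m_{3/2}^2/\cV$ cannot be avoided by changing the geometry or the non-perturbative terms.

Let $\cV$ be any smooth semialgebraic function on an open semialgebraic cone, homogeneous of degree $3/2$ and with invertible Hessian. Let $W$ be $W_0$ plus any finite sum of exponentials of the $T_I$, with charges that are rational multiples of $2\pi$. The coefficients in $W$ may have any joint distribution, however peaked. Assume only that, given these coefficients, $\xi>0$ has a density bounded by $\rho$.

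\begin{theorem}\label{thm2}
For $0<\epsilon\le\mu/2$, the probability that the full potential has a critical point with
\[
\cV>\max(1,\xi),\qquad m_{3/2}^2\ge\mu\cV_\xi,\qquad|\Lambda|\le\epsilon
\]
is at most $C\rho\,\epsilon/\mu$. The constant $C$ depends only on the function $\cV$ and the charges.
\end{theorem}

\begin{proof}
The first term on the right of \eqref{exact} does not contain $\xi$, and $m_{3/2}=|W|/\cV_\xi$. So at fixed moduli
\begin{equation}
\cV_\xi\,\partial_\xi V+\frac V2=\frac{4|W-2D|^2}{(4\cV-\xi)^2}+\frac{|W|^2}{2\cV_\xi^2}\ \ge\ \frac{m_{3/2}^2}{2}.
\end{equation}
At the points in question $V\le\mu/2\le m_{3/2}^2/2$, and therefore $\partial_\xi V\ge\mu/4$. Apply Lemma~\ref{lem:crit}, with $p$ the coefficients of $W$, and average over $p$.
\end{proof}

So the probability is at most linear in $\epsilon$ once $m_{3/2}^2/\cV$ is bounded below. In this class of models, any peak must come from vacua in which that ratio tends to zero.

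\section{Discussions and Remarks}\label{sec:disc}

We have found the exponent of the small $\Lambda$ peak for a class of multi-moduli K\"ahler uplift models. It is set by the largest coefficient in the relation \eqref{nu}, and it can fall exponentially with the number of cycles at fixed gauge rank. No superpotential coefficient is given a peaked prior, and the result holds for complex coefficients as well as real ones.

The construction tolerates any correction that is small in $C^2$ in \eqref{limit}. One example is a term $A_be^{-a_bT_b}$ on the big cycle. For each value of the big axion the minimum in the other fields persists, and minimizing over the axion circle then gives a local minimum in all fields. Another example is an instanton $e^{-2\pi T_i}$ added to the chain with $a=2\pi/N$ and $N\ge5$. It is $O(e^{-NL/4})$, negligible beside the terms of order $e^{-L}$ that we kept. Theorem~\ref{thm}(a) is unchanged in both cases.

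Our results are statements about four-dimensional supergravity with continuous priors, the setting of \cite{ST,STW}. We have not constructed a Calabi--Yau orientifold with the charges \eqref{chain}, and we have not analysed further string corrections such as those in \cite{Junghans}. The scan over $g_s$ is used in an essential way, since our vacua have $g_s\asymp1/\ln(1/\Lambda)$. A lower bound on $g_s$ from a finite tadpole would cut off this family.

Theorem~\ref{thm} is asymptotic at fixed $n$. We have not estimated how the constants, or the onset of the power law, depend on $n$, so we make no claim that the median of $\Lambda$ equals the observed value. The cosmological moduli problem also remains. Theorem~\ref{thm2} shows that more K\"ahler moduli cannot produce a peak at fixed gravitino mass and volume, as long as $\xi$ scans with a bounded density.

\appendix

\section{The upper bound on the distribution}\label{app}

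We prove Theorem~\ref{thm}(b), using only (H1). Consider any $dS$ minimum of $\Vl$, and let $t=\max_i\tau_i\ge1$. Write $f\preceq g$ for $f\le Ct^Cg$, and $f\approx g$ if also $g\preceq f$. Along any straight line in $(u,T)$ parametrized by $u$, minimality of $e^{-3u}G$ gives
\begin{equation}\label{tests}
G'=3G,\qquad G''\ge9G>0 .
\end{equation}

\paragraph{Step 1: $|Y|\approx1$ and $G\preceq1$.}
Write $G=G_2-2G_1+\xi/2$, with $G_2=\sum\lambda_i\sqrt{\tau_i}|Y_i|^2$ and $G_1=\sum\lambda_i\tau_i\re Y_i$. At fixed $T$, the first equation in \eqref{tests} reads $3G=2(G_2-G_1)$. Equivalently, $4G_1-G_2=3\xi/2$. Since $G>0$, we get
\[
3\xi_0/8<G_1<G_2<4G_1 .
\]
The Cauchy--Schwarz inequality gives $G_1\le\sqrt{G_2H}$, so $G_2<16H$. These bounds on $G_2$ give $|Y|\approx1$, and $G<G_2\preceq1$.

\paragraph{Step 2: $1\preceq|y_\beta|$ for every $\beta$.}
Move along $(u+s,\,T+sv^\beta)$. By \eqref{qv}, $y_\beta$ is multiplied by $e^{s/\nu_\beta}$ and the other $y_\alpha$ are constant. So the first two derivatives of $Y$ are bounded by $C|y_\beta|$. Since $\tau$ is linear in $s$,
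\[
0<G''\le-\frac14\sum_i\lambda_i(v_i^\beta)^2\,\tau_i^{-3/2}|Y_i|^2+Ct^C|y_\beta|(1+|y_\beta|).
\]
All $v^\beta_i$ are positive and $|Y|\approx1$, so the claim follows. In particular, a $dS$ minimum needs all $n+1$ terms.

\paragraph{Step 3: $|y_\alpha|\approx\zeta$ and $G\preceq1/\zeta$, where $\zeta=\max|y_\alpha|$.}
Let $z=\sum y_\alpha$ and $\tilde Y_i=\lambda_iY_i$. By \eqref{y} and \eqref{qv}, $y_\alpha=\nu_\alpha(z-\tilde Y\cdot v^\alpha)$, so $|y_\alpha-\nu_\alpha z|\preceq1$. Fix a large constant $C_1$. If $|z|\le C_1t^{C_1}$, then $\zeta\approx1$, and both claims follow from Steps 1 and 2.

Otherwise $|y_\alpha|\asymp|z|$ for all $\alpha$. The matrix $B=\sum y_\alpha q_\alpha q_\alpha^T$ then equals $zB_0+O(t^C)$, where $B_0=\sum\nu_\alpha q_\alpha q_\alpha^T$. The matrix $B_0$ is invertible. Indeed, $B_0w=0$ forces all $q_\alpha\cdot w$ to be equal, and \eqref{nu} then forces them to vanish. So $\|B^{-1}\|\le C/|z|$ for large enough $C_1$.

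Now move in the direction $\dot u=1$, $\dot T=B^{-1}\tilde Y$. The derivative of $\tilde Y$ is $\tilde Y-B\dot T=0$. Only the explicit $\tau$ dependence of $G$ contributes, and \eqref{tests} gives
\[
3G=\sum_i\lambda_i\left(\frac{|Y_i|^2}{2\sqrt{\tau_i}}-2\re Y_i\right)\re\dot T_i\ \preceq\ \frac1{|z|}.
\]

\paragraph{Step 4: bounds in terms of the coefficients.}
Put $\sigma=\cV X/|W_0|$ and $\ell=\ln(2+1/X)$. By \eqref{nu} and \eqref{y}, $\prod|y_\alpha|^{\nu_\alpha}=4\sigma/3$. Step 3 then gives $\zeta\approx\sigma$, and hence $|A_\alpha|e^{-q_\alpha\cdot\tau}\approx X$ for every $\alpha$.

The charges are non-negative and span $\mathbb R^n$, so $q_\alpha\cdot\tau\ge ct$ for some $\alpha$. Therefore $X\le Ct^Ce^{-ct}$. We conclude that at every $dS$ minimum
\begin{equation}\label{Gbound}
X\le C,\qquad t\le C\ell,\qquad G\le C\ell^C/\sigma .
\end{equation}

\paragraph{Step 5: integration over $\xi$.}
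Fix $W_0$ and the $A_\alpha$. For $j\in\mathbb Z$, consider the minima with $2^j\le\sigma<2^{j+1}$ and $0<\Lambda\le\epsilon$. For these,
\[
\partial_\xi\Vl=\frac{3X^3}{4|W_0|\sigma^3}\ge\mu_j\equiv\frac{3X^3}{32\,|W_0|\,8^j},\qquad
\Lambda\le16\mu_jG\le C\ell^C2^{-j}\mu_j .
\]
Apply Lemma~\ref{lem:crit} with the smaller of the two bounds on $\Lambda$, and use $|W_0|\le1$. The values of $\xi$ that admit such a minimum have total length at most
\[
C\ell^C\min\left(2^{-j},\ 8^j\epsilon/X^3\right).
\]
The sum over $j$ consists of two geometric series, which meet at $16^j\simeq X^3/\epsilon$. Since $\xi$ has a bounded density,
\begin{equation}\label{cond}
{\rm Prob}\big(\text{a $dS$ minimum with }\Lambda\le\epsilon\ \big|\ W_0,A\big)\le C\ell^C\left(\frac{\epsilon}{X^3}\right)^{1/4}.
\end{equation}

\paragraph{Step 6: integration over the coefficients.}
Use Lemma~\ref{lem:prod} alone on the event $X^3\le\epsilon$. Combine it with \eqref{cond} on each range $2^m\epsilon<X^3\le2^{m+1}\epsilon$. On these ranges $\ell\le C\ln1/\epsilon$, and by \eqref{Gbound} only $0\le m\le C\ln1/\epsilon$ can occur. Hence
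\[
\cP(\epsilon)\le C\epsilon^\delta(\ln1/\epsilon)^C\Big[1+\sum_{0\le m\le C\ln1/\epsilon}2^{m(\delta-1/4)}\Big].
\]
For $\delta\le1/4$ the bracket is $O(\ln1/\epsilon)$, which proves Theorem~\ref{thm}(b). \hfill$\square$

\end{document}
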